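\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
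\newcommand{\HC}{\mathrm{HC}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Smoothness and properness of localizing motives]
{Failure of smoothness and properness\\ for localizing motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efimov proved that the category of localizing motives over a commutative ring
spectrum $R$ is dualizable. It was recently conjectured that, unless $R=0$, this
category is neither smooth over spectra nor proper over $K(R)$. We prove both
conjectures whenever $R$ is connective or rationally nonzero. This covers the sphere
spectrum, all ordinary commutative rings, and all rings which are nonzero at some
finite chromatic height. We also prove the first conjecture for all commutative
$\bbZ$-algebras. The main tool is topological Hochschild homology, used as a
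symmetric monoidal realization of motives.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
Blumberg, Gepner and Tabuada \cite{BGT} showed that the finitary localizing
invariants of stable $\infty$-categories factor through a universal one. For
categories linear over a commutative ring spectrum $R$, its target is the category
$\Mot_R$ of {\em localizing motives}. The endomorphism ring of its unit is the
algebraic $K$-theory $K(R)$. Efimov \cite{Ef2} proved that $\Mot_R$ is rigid, and in
particular dualizable. This note is about the next two finiteness properties that a
dualizable category may have.

Let $\cM$ be a dualizable category, linear over a commutative ring spectrum $A$. It
is called {\em smooth over $A$} if the identity is a compact object in the category
of colimit preserving $A$-linear endofunctors of $\cM$. It is called {\em proper over
$A$} if the evaluation functor $\cM\otimes_A\cM^\vee\to\Mod_A$ has a colimit
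preserving right adjoint. For the category of modules over an $A$-algebra these are
the usual notions.

Properness of $\Mot_R$ over the sphere spectrum $\bbS$ would force $K(R)$ to be a
finite spectrum. That question is studied in \cite{Fin}, which ends with two
conjectures \cite[Conj.~4.9 and Conj.~4.8]{Fin}:
\begin{itemize}
\item[(S)] The category $\Mot_R$ is smooth over $\bbS$ if and only if $R\simeq0$.
\item[(P)] The category $\Mot_R$ is proper over $K(R)$ if and only if $R\simeq0$.
\end{itemize}

\begin{theorem}\label{thm:smooth}
Let $R$ be a nonzero commutative ring spectrum which satisfies at least one of the
following conditions:
\begin{itemize}
\item[(i)] $R$ admits a map to a field (for example, $R$ is connective);
\item[(ii)] $R\otimes\bbQ\neq0$;
\item[(iii)] $R$ is a commutative $\bbZ$-algebra.
\end{itemize}
Then $\Mot_R$ is not smooth over $\bbS$.
\end{theorem}

\begin{theorem}\label{thm:proper}
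Let $R$ be a nonzero commutative ring spectrum which is connective or satisfies
$R\otimes\bbQ\neq0$. Then $\Mot_R$ is not proper over $K(R)$.
\end{theorem}

The closest earlier results that we know concern compact generation, whose failure
was established by Efimov \cite{Ef2} for $\Mot_{\bbQ[x]}$ and by Ramzi \cite{Ra3} for
$\Mot^{\mathrm{loc}}$. Two techniques below come from earlier work. We obtain
finiteness by applying a symmetric monoidal realization built from $\THH$ to a
dualizable motive, as in \cite{BM,Ta}. We compute with the functor $\THH$ by means of
the Dundas--McCarthy theorem, as Ramzi does in \cite{Ra1}.

\begin{remark}[Scope]
A commutative ring spectrum with $R\otimes\bbQ=0$ is $K(n)$-acyclic for every finite
$n$; see \cite{MNN}. Hence both theorems apply to every ring which is nonzero at some
finite height, for instance to $KU$, $\mathrm{TMF}$ and the Lubin--Tate theories. We
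do not prove the conjectures for all $R$. Conjecture (P) is left open for
nonconnective rings with $R\otimes\bbQ=0$. Conjecture (S) is left open for those among
them which have no map to a field and are not $\bbZ$-algebras; see Remark
\ref{rk:rest}.
\end{remark}

\begin{notation}
Categories are $\infty$-categories. ``Commutative'' means $\mathbb{E}_\infty$, both for
rings and for maps between them. Ordinary rings and dg rings are regarded as ring
spectra. Unadorned tensor products of spectra are over $\bbS$. We write $K$ for
nonconnective $K$-theory, $\bbS\langle x_j\rangle$ for the free $\mathbb{E}_1$-ring on
a class of degree $j$, and $\bbS\oplus V$ for the trivial square-zero extension by a
spectrum $V$. The variable $\beta$ has degree $2$. Degrees are homological.
\end{notation}

\section{Background on localizing motives}
Let $U$ be the universal finitary localizing invariant of small idempotent complete
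$R$-linear stable categories. It is a symmetric monoidal functor to $\Mot_R$. For
$M\in\Mot_R$ we put $K(M):=\map(\one,M)$, so that $K(U(\cC))\simeq K(\cC)$; see
\cite{BGT,Ef2}. For an $\mathbb{E}_1$-algebra $A$ over $R$ we write $U(A)$ for
$U(\Perf(A))$ and $\widetilde U(A)$ for the cofiber of $\one\to U(A)$. A tilde has the
same meaning for other invariants.

A functor is {\em continuous} if it preserves colimits, and {\em strongly continuous}
if its right adjoint does so as well. A morphism $X\to Y$ in a symmetric monoidal
category is {\em trace-class} if it is a composite $X\to X\otimes Z\otimes Y\to Y$
induced by morphisms $\one\to Z\otimes Y$ and $X\otimes Z\to\one$. Such morphisms are
preserved by symmetric monoidal functors, by shifts, and by composition with
arbitrary morphisms.

By Efimov's theorem, $\Mot_R$ is rigid. We use this through the following standard
properties of a rigid category $\cM$; see \cite[Ch.~1, \S9]{GR} and \cite{Ef1,Ra2}.
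Here $A$ is any commutative ring spectrum.
\begin{itemize}
\item[(R1)] The category $\Mod_A(\cM)=\cM\otimes\Mod_A$ is rigid, and
$X\mapsto\map(\one,-\otimes X)$ identifies it with the category
$\Fun^L(\cM,\Mod_A)$ of continuous functors.
\item[(R2)] A continuous symmetric monoidal functor between rigid categories is
strongly continuous, and its right adjoint satisfies the projection formula.
\item[(R3)] The compact objects of $\cM$ are the dualizable ones. Trace-class
morphisms are compact morphisms. Hence a strongly continuous functor $\cM\to\Mod_A$
sends them to maps which factor through a perfect module.
\item[(R4)] The colimit functor $\mathrm{Ind}(\cM)\to\cM$ has a left adjoint
$\widehat y$, which agrees with the Yoneda embedding $y$ on compact objects. If
$X=\colim_jX_j$ is a sequential colimit along trace-class morphisms, then
$\widehat y(X)\simeq\colim_jy(X_j)$.
\end{itemize}

\begin{lemma}\label{lem:thick}
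Let $X=\colim_jX_j$ be a sequential colimit along trace-class morphisms in a rigid
category. If a compact object $Y$ lies in the localizing subcategory generated by
$X$, then it lies in the thick subcategory generated by the $X_j$.
\end{lemma}
\begin{proof}
The functor $\widehat y$ preserves colimits. By (R4), the compact object $y(Y)$
therefore lies in the localizing subcategory generated by the compact objects
$y(X_j)$. So it lies in the thick subcategory which they generate. Since $y$ is exact
and fully faithful, the claim follows.
\end{proof}

\begin{lemma}\label{lem:formal}
\begin{itemize}
\item[(i)] If $\Mot_R$ is smooth over $\bbS$, then every continuous symmetric monoidal
functor $F\colon\Mot_R\to\Mod_A$ is a compact object of $\Fun^L(\Mot_R,\Mod_A)$.
\item[(ii)] If $\Mot_R$ is proper over $K(R)$, then for every trace-class morphism $f$
the map $K(f)$ factors through a perfect $K(R)$-module.
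\end{itemize}
\end{lemma}
\begin{proof}
(i) By (R2), postcomposition with $F$ has a continuous right adjoint. So it preserves
compact objects, and it sends the identity to $F$.

(ii) The rigid category $\Mot_R$ is self-dual over $K(R)$, with evaluation
$K(-\otimes-)$. The inclusion of the first factor of $\Mot_R\otimes_{K(R)}\Mot_R$ is
strongly continuous by (R2). So properness implies that
$K\colon\Mot_R\to\Mod_{K(R)}$ is strongly continuous, and we conclude by (R3).
\end{proof}

\section{The motive of topological Hochschild homology}
\subsection*{Over the sphere spectrum}
Topological Hochschild homology defines a continuous symmetric monoidal functor
$\THH\colon\Mot_\bbS\to\Sp$, which lifts to spectra with an action of $S^1$. Its
effect on $\map(\one,-)$ is the Dennis trace. Let $H_\bbS$ be the value of its right
adjoint on $\bbS$. This is a commutative algebra in $\Mot_\bbS$, and the counit is a
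ring map $\epsilon\colon\THH(H_\bbS)\to\bbS$. By the projection formula, the composite
\begin{equation}\label{eq:rep}
K(M\otimes H_\bbS)\too\THH(M)\otimes\THH(H_\bbS)
\stackrel{1\otimes\epsilon}{\too}\THH(M)
\end{equation}
is an equivalence for every $M\in\Mot_\bbS$. For a spectrum $E$, let $E^{S^1}$ be the
mapping spectrum $\map(\Sigma^\infty_+S^1,E)$ with its coinduced action of $S^1$.

\begin{proposition}\label{prop:H}
\begin{itemize}
\item[(i)] The motive $H_\bbS$ is a sequential colimit, along trace-class morphisms,
of the motives $X_j:=\Sigma^{-j-1}\widetilde U(\bbS\langle x_j\rangle)$, $j\geq1$.
\item[(ii)] The equivariant ring map
$\widetilde\epsilon\colon\THH(H_\bbS)\to\bbS^{S^1}$ adjoint to $\epsilon$ is an
equivalence.
\end{itemize}
\end{proposition}
Item (ii) is a form of Ramzi's computation \cite{Ra1} of the endomorphisms of $\THH$.
\begin{proof}
Put $Y_j:=\Sigma^{-j-1}\widetilde U(\bbS\oplus\bbS^j)$. The pullback square
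\begin{equation}\label{eq:square}
\bbS\oplus\bbS^{j-1}\simeq\bbS\times_{\bbS\oplus\bbS^j}\bbS
\end{equation}
gives a morphism $Y_{j-1}\to Y_j$. We first show that $H_\bbS\simeq\colim_jY_j$.

For a stable category $\cC$ and a finite spectrum $V$, let $\End(\cC;V)$ be the
category of pairs $(c,\,c\to c\otimes V)$. The Dundas--McCarthy theorem \cite{DM}, in
the form proved for all stable categories in \cite{HNS}, is a natural equivalence
$$\colim_j\Sigma^{-j}\widetilde K^{\mathrm{cn}}(\End(\cC;\bbS^j))\simeq\THH(\cC)\,.$$
Here $K^{\mathrm{cn}}$ is connective $K$-theory, and the tilde removes the summand
$K^{\mathrm{cn}}(\cC)$. The transition maps come from the pullback squares
$\End(\cC;V)\simeq\cC\times_{\End(\cC;\Sigma V)}\cC$.

The pairs $(c,0)$ generate a thick subcategory of $\End(\cC;\Sigma V)$ which is
naturally equivalent to $\cC\otimes\Perf(\bbS\oplus V)$. Both functors from $\cC$ in
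the pullback square land in it. So the above sequence is interleaved with the sequence
of the spectra
$\Sigma^{-j-1}\widetilde K^{\mathrm{cn}}(\cC\otimes\Perf(\bbS\oplus\bbS^j))$, and the
two have the same colimit.

Let $\cS$ be the Calkin category of countable spectra modulo finite spectra. Then
$K(\cC)\simeq\colim_n\Sigma^{-n}K^{\mathrm{cn}}(\cC\otimes\cS^{\otimes n})$ and
$\THH(\cC\otimes\cS)\simeq\Sigma\THH(\cC)$. So we may replace $K^{\mathrm{cn}}$ by $K$.
We obtain an equivalence of localizing invariants
$K(U(-)\otimes\colim_jY_j)\simeq\THH(-)$. By \eqref{eq:rep} and (R1), it follows that
$H_\bbS\simeq\colim_jY_j$.

By Land--Tamme \cite{LT1,LT2}, the square \eqref{eq:square} factors through a
commutative square of $\mathbb{E}_1$-rings in which the corner $\bbS\oplus\bbS^j$ is
replaced by $\bbS\langle x_j\rangle$, by means of a ring map
$\bbS\langle x_j\rangle\to\bbS\oplus\bbS^j$. After translating $x_j$ by an element of
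$\pi_j\bbS$, this map respects the augmentations. So $Y_{j-1}\to Y_j$ factors as
$Y_{j-1}\to X_j\to Y_j$. The second morphism is trace-class by Lemma
\ref{lem:trace} below. This proves (i).

For (ii) we use the decomposition of $\THH(\bbS\oplus V)$ by the number of factors
$V$. The summand of weight one is the induced spectrum $S^1_+\otimes V$. For
$V=\bbS^j$, the summand of weight $n$ is $nj$-connective, so the weights $n\geq2$
vanish in the colimit. This gives equivariant equivalences
$\THH(H_\bbS)\simeq\Sigma^{-1}\Sigma^\infty_+S^1\simeq\bbS^{S^1}$. Up to homotopy, the
equivariant endomorphisms of this spectrum are the integers. Hence$\widetilde\epsilon$ becomes multiplication by an integer. Its image on $\pi_0$
contains the unit, so this integer is $\pm1$.
\end{proof}

The next lemma is a special case of Efimov's result \cite{Ef2} that proper categories
are nuclear. We include a direct proof.

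\begin{lemma}\label{lem:trace}
For every map of augmented $\mathbb{E}_1$-rings
$f\colon\bbS\langle x_j\rangle\to\bbS\oplus\bbS^j$, the morphism $U(f)$ is trace-class.
\end{lemma}
\begin{proof}
Write $f\colon A\to E$. Let $\cN$ be the thick subcategory of left $A$-modules
generated by $\bbS=A/x_j$. Its objects are perfect over $A$ and finite as spectra. So
$-\otimes_A-$ gives a morphism $U(A)\otimes U(\cN)\to\one$, and $\cN\otimes\Perf(E)$ is
the thick subcategory of $A$-$E$-bimodules generated by $\bbS\otimes E$.

The bimodule $E$ is compact because the free algebra $A$ is smooth. It is an extension
of the bimodules $\bbS$ and $\bbS^j$, on which $A$ acts through its augmentation.
Therefore it lies in the localizing subcategory generated by $\bbS\otimes E$, and hence
in $\cN\otimes\Perf(E)$. It defines a morphism $\one\to U(\cN)\otimes U(E)$. The
resulting composite $U(A)\to U(E)$ is induced by $-\otimes_AE$, so it is $U(f)$.
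\end{proof}

\subsection*{Over a commutative ring spectrum}
Put $B:=\THH(R)$. We have continuous symmetric monoidal functors
$$\THH\colon\Mot_R\too\Mod_B\,,\qquad
\HH(-/R)=\THH(-)\otimes_BR\colon\Mot_R\too\Fun(BS^1,\Mod_R)\,.$$
Let $\iota\colon\Mot_\bbS\to\Mot_R$ be extension of scalars, and put
$H:=\iota(H_\bbS)$. The right adjoint of $\iota$ is restriction of scalars. It
satisfies the projection formula and commutes with $K$ and $\THH$. So \eqref{eq:rep}
gives an equivalence of lax symmetric monoidal functors
\begin{equation}\label{eq:repR}
K(M\otimes H)\simeq\THH(M)\,,\qquad M\in\Mot_R\,.
\end{equation}
In particular $K(H)\simeq B$, so $H$ is a commutative algebra over $B\otimes\one$.
Under (R1), the object $H\in\Mod_B(\Mot_R)$ corresponds to the functor $\THH$.

\begin{proposition}\label{prop:criterion}
Assume that $\Mot_R$ is smooth over $\bbS$. Then $H$ is compact in $\Mod_B(\Mot_R)$,
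and $R$ is a perfect module over $R\otimes B$ and over $R\otimes R$.
\end{proposition}
\begin{proof}
The first claim is Lemma \ref{lem:formal}(i). By (R3), $H$ is then dualizable in
$\Mod_B(\Mot_R)$. Applying the symmetric monoidal functor $\HH(-/R)$, we find that
$\HH(H/R)$ is a perfect $(R\otimes B)$-module.

Its structure map $R\otimes B\to\HH(H/R)$ is a ring map, equivariant for the trivial
action on the source. By Proposition \ref{prop:H}(ii), the target is
$R\otimes\THH(H_\bbS)\simeq R^{S^1}$. An equivariant ring map to $R^{S^1}$ is
determined by its composite with the evaluation $R^{S^1}\to R$. By the construction of
\eqref{eq:repR}, this composite is the canonical map $R\otimes B\to R$. So the
structure map factors through the constants $R\to R^{S^1}$. Consequently $R$ is a
retract of $\HH(H/R)$ as an $(R\otimes B)$-module, and is perfect.

By base change along $B\to R$, the ring $R\otimes_BR$ is perfect over $R\otimes R$. It
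is the tensor of the commutative ring $R$ with the $2$-sphere, and its two maps from
$R$ are induced by the two poles. A path between the poles factors the structure map as
$R\otimes R\to R\to R\otimes_BR$. Collapsing the sphere gives a retraction of the second
map. Hence $R$ is perfect over $R\otimes R$.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}
We assume that $\Mot_R$ is smooth and derive a contradiction in each case. Here and in
\S\ref{sec:proper} we use the height zero case of the chromatic Nullstellensatz
\cite{BSY}: if $R\otimes\bbQ\neq0$, then there is a map of commutative rings
$R\to k[\beta^{\pm1}]$ with $k$ a field of characteristic zero.

\subsection*{Rings with a map to a field}
Let $R\to k$ be such a map, and regard $L:=k[\beta^{\pm1}]$ as an $R$-algebra. By
Proposition \ref{prop:criterion}, the object $H\otimes_Bk$ is compact in
$\Mod_k(\Mot_R)$. The bar construction shows that it lies in the localizing subcategory
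generated by $H\otimes k$. By Proposition \ref{prop:H}(i) and Lemma \ref{lem:thick}, it
lies in the thick subcategory generated by the objects $\iota(X_j)\otimes k$ with $j$
even.

Apply the continuous functor $K(U(L)\otimes-)$. For even $j$, rescaling $x_j$ by a power
of $\beta$ identifies $L\otimes\bbS\langle x_j\rangle$ with $k[t][\beta^{\pm1}]$, where
$|t|=0$. Therefore
$$K(U(L)\otimes\iota(X_j)\otimes k)\simeq
\Sigma^{-j-1}\mathrm{cofib}\big(K(L)\to K(k[t][\beta^{\pm1}])\big)\otimes k\,.$$
This spectrum is bounded below by Lemma \ref{lem:periodic} below. Bounded below spectra
form a thick subcategory, so
$$K(U(L)\otimes H\otimes_Bk)\simeq\THH(L)\otimes_Bk$$
is bounded below too. But the right-hand side is a ring which maps to $L$, so it is
nonzero. It also contains the unit $\beta$ of degree $2$. This is a contradiction.

\subsection*{Rationally nonzero rings}
Choose $R\to L=k[\beta^{\pm1}]$ with $k$ of characteristic zero. We will show that $R$
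maps to $k$, which brings us back to the previous case.

Consider $A:=R\otimes L$ in the pointed category of augmented commutative $L$-algebras.
In this paragraph $\Sigma$ applied to an algebra denotes suspension in that category,
so that $\Sigma A=L\otimes_AL$. The algebra $B\otimes L$ is the pointed tensor of $A$
with $S^1_+$. Since $\Sigma(S^1_+)\simeq S^1\vee S^2$, we get
$$L\otimes_{B\otimes L}L\simeq\Sigma A\otimes_L\Sigma^2A\,.$$
By Proposition \ref{prop:criterion}, the left-hand side is a perfect $L$-module. In
characteristic zero, the bar construction of an augmented commutative dg algebra is the
symmetric algebra on its Harrison complex; this is the Eulerian decomposition
\cite[\S4.5]{Lo}. So $\Sigma A\simeq\Sym_L(W)$ for some $L$-module $W$, and
$\Sigma^2A\simeq\Sym_L(\Sigma W)$. If $W\neq0$, then $W$ or $\Sigma W$ has $L$ as a direct
summand, and its symmetric algebra has infinite rank. Hence $W=0$, that is,
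$L\otimes_AL\simeq L$.

Thus the fiber $I$ of $A\to L$ satisfies $L\otimes_AI=0$. Moreover, $L$ is perfect over
$A$ because $R$ is perfect over $R\otimes R$. Its dual $L^\vee$ is an $L$-module, so
$\map_A(L,I)\simeq L^\vee\otimes_AI=0$. It follows that $A\to L$ splits, and
$L\simeq A[e^{-1}]$ for an idempotent $e$ of
$$\pi_0A=\textstyle\bigoplus_{n\in\bbZ}\pi_{-2n}(R\otimes k)\,\beta^n\,.$$
The idempotents of a $\bbZ$-graded commutative ring are homogeneous of degree zero, so
$e\in\pi_0(R\otimes k)$. The $k$-algebra $(R\otimes k)[e^{-1}]$ becomes $L$ after the
faithfully flat extension $k\to L$. It is therefore equivalent to $k$, and we obtain a
map $R\to k$.

\subsection*{Commutative $\bbZ$-algebras}
By the previous case we may assume that $R\otimes\bbQ=0$. Then $R/p\neq0$ for some prime
$p$. Put $A:=R\otimes\bbF_p$. By Proposition \ref{prop:criterion}, $A$ is perfect over
$A\otimes_{\bbF_p}A$. Hence, for some $N$, every $A$-module $M$ is a retract of a module
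with an $N$-step filtration by shifts of the free module $A\otimes_{\bbF_p}M$. Call a
map of $A$-modules a {\em ghost} if it vanishes on homotopy groups. It follows that
every composite of $N$ ghosts is null.

We have $A\simeq R\otimes_\bbZ X$ with $X:=\bbZ\otimes\bbF_p$. By the structure of the dual
Steenrod algebra, $\pi_\ast X$ is free over a polynomial ring $\bbF_p[a_1,a_2,\ldots]$ on
classes of positive even degree. Let $X/a_{\leq m}$ and $A/a_{\leq m}$ be the Koszul
complexes on $a_1,\ldots,a_m$.

The homotopy groups of $X/a_{\leq m}$ form a nonzero graded $\bbF_p$-vector space, on which
$a_{m+1}$ is injective. Between $\bbZ$-modules, every homomorphism of homotopy groups is
induced by a module map. So $a_{m+1}$ acts on $X/a_{\leq m}$ by a split monomorphism of
$\bbZ$-modules. Consequently $a_{m+1}$ is injective on the homotopy groups of
$A/a_{\leq m}\simeq R\otimes_\bbZ X/a_{\leq m}$. This module is a nonempty sum of shifts of
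$R/p$, so it is nonzero.

It follows that the $N$ connecting maps which lead from $A/a_{\leq N}$ to a shift of $A$
are ghosts. Up to shift, their composite is dual to the canonical map
$A\to A/a_{\leq N}$. That map is surjective on homotopy groups and has nonzero target, so
it is not null. This contradiction completes the proof of Theorem \ref{thm:smooth}.

\smallskip

In the next lemma, $KH(-):=|K(-[\Delta^\bullet])|$ denotes homotopy $K$-theory.

\begin{lemma}\label{lem:periodic}
Let $k$ be a field and $\Lambda=k[t_1,\ldots,t_n]$, $n\geq0$.
\begin{itemize}
\item[(i)] The spectrum $K(\Lambda[\beta^{\pm1}])$ is connective, with $\pi_0=\bbZ$.
\item[(ii)] The spectrum $KH(k[\beta^{\pm1}])$ is connective, with $\pi_0=\bbZ$, and it is a
perfect $K(k)$-module.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\Lambda$ is regular, the kernel of
$\Perf(\Lambda[\beta])\to\Perf(\Lambda[\beta^{\pm1}])$ consists of the modules whose total
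homotopy is finitely generated over $\Lambda$. It has a bounded $t$-structure whose heart
is the category of finitely generated $\Lambda$-modules. The theorem of the heart
\cite{Ba} holds for nonconnective $K$-theory when the heart is noetherian \cite{AGH}. So
we obtain a cofiber sequence of $K(k)$-modules
$$K(\Lambda)\too K(\Lambda[\beta])\too K(\Lambda[\beta^{\pm1}])\,.$$
In degrees $\leq0$, the $K$-groups of a connective ring are those of its $\pi_0$; see
\cite[Thm.~9.53]{BGT}. Hence the first two terms are connective, with $\pi_0=\bbZ$. The
first map sends $1$ to the class of the cone of $\beta$, which is zero. This proves (i).

Now take $\Lambda=k[\Delta^\bullet]$ and pass to geometric realizations. The first term
becomes $K(k)$. So does the second, because of the homotopy $\beta\mapsto t\beta$. This
proves (ii).
\end{proof}

\begin{remark}[The remaining case]\label{rk:rest}
Proposition \ref{prop:criterion} holds for every $R$. So Conjecture (S) would follow in
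full from a statement which does not involve motives: a nonzero commutative ring spectrum
with $R\otimes\bbQ=0$ is never perfect over $R\otimes R$. We proved this above for
$\bbZ$-algebras, but we do not know it in general.
\end{remark}

\section{Proof of Theorem \ref{thm:proper}}\label{sec:proper}
Assume that $\Mot_R$ is proper over $K(R)$. Write $x=x_2$ and
$R\langle x\rangle=R\otimes\bbS\langle x\rangle$. Consider the ring map
$R\langle x\rangle\to R\oplus\Sigma^2R$ which sends $x$ to the generator. By Lemmas
\ref{lem:trace} and \ref{lem:formal}(ii), the induced map of $K(R)$-modules factors as
\begin{equation}\label{eq:P}
K(R\langle x\rangle)\too P\too K(R\oplus\Sigma^2R)
\end{equation}
with $P$ perfect. We derive a contradiction in two cases, which together cover the
theorem.

\subsection*{Rationally nonzero rings}
Choose $R\to L=k[\beta^{\pm1}]$ with $k$ of characteristic zero. Goodwillie's theorem
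\cite{Go} gives isomorphisms
$$\widetilde K_n(\bbS\langle x\rangle)_\bbQ\simeq\widetilde{\HC}_{n-1}(\bbQ[x])\,,$$
under which the Dennis trace is Connes' operator. The reduced cyclic homology of
$\bbQ[x]$ has basis $x,x^2,\ldots$, so these $K$-groups vanish for even $n$. Let
$e\in\widetilde K_3(\bbS\langle x\rangle)_\bbQ$ be the class with Dennis trace $dx$. For
degree reasons,
\begin{equation}\label{eq:killed}
b\cdot e=0\qquad\text{for all $b\in K_m(\bbS)_\bbQ$ with $m$ odd.}
\end{equation}

Project $\THH(\bbS\oplus\bbS^2)$ to its summand $S^1_+\otimes\bbS^2$ of weight one, and then
to $\bbS^3$. This gives a $K(R)$-linear map
$$\lambda\colon P\too K(R\oplus\Sigma^2R)\too R\otimes\THH(\bbS\oplus\bbS^2)
\too\Sigma^3R\too\Sigma^3L\,,$$
which is nonzero on the image of $e$. Here $K(R)$ acts on $L$ through $K(R)\to K(L)\to L$,
the second map being the Dennis trace followed by $\THH(L)\to L$.

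By Lemma \ref{lem:dim} below, this action factors through $K(L)\to\pi_0K(L)=\bbZ$. By Lemma
\ref{lem:periodic}(ii), the latter map factors through $KH(L)$, and
$$P':=P\otimes_{K(R)}KH(L)_\bbQ$$
is a perfect $K(k)_\bbQ$-module. So $\lambda$ extends to a $K(k)_\bbQ$-linear map
$P'\to\Sigma^3L$, where $K(k)_\bbQ$ acts on the target through the rank $K(k)_\bbQ\to\bbQ$.
Hence the image of $e$ in $P'\otimes_{K(k)_\bbQ}\bbQ$ is nonzero. Together with
\eqref{eq:killed}, this contradicts Lemma \ref{lem:Borel} below.

\subsection*{Connective torsion rings}
Assume that $R$ is connective and that $R\otimes\bbQ=0$. Let $\mathfrak p$ be a prime ideal
of $\pi_0R$, with residue field $k$.

By Waldhausen's computation of the first relative $K$-group \cite[Prop.~1.2]{Wa}, the
reduced spectra $\widetilde K(R\langle x\rangle)$ and $\widetilde K(k\oplus\Sigma^2k)$, taken
over $R$ and $k$ respectively, are $3$-connective. The map between their third homotopy
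groups is $\pi_0R\to k$. Postnikov truncation gives a $K(k)$-linear map
$\widetilde K(k\oplus\Sigma^2k)\to\Sigma^3k$, where $K(k)$ acts on the target through
$K_0(k)=\bbZ$. By \eqref{eq:P}, the map $\pi_0R\to k$ therefore factors through the finitely
generated abelian group $\pi_3(P\otimes_{K(R)}\bbZ)$. Since $\pi_0R$ is torsion, the domain
$\pi_0R/\mathfrak p$ is finite, and so it is a field.

Thus $\pi_0R$ has Krull dimension zero and finite residue fields. Fix a maximal ideal
$\mathfrak m$, with residue field $\bbF_q$ of characteristic $p$. The localization
$R_{\mathfrak m}$ is the filtered colimit of the direct factors $R[u^{-1}]$, where $u$ runs
through the idempotents outside $\mathfrak m$.

Lift a monic irreducible quadratic polynomial over $\bbF_q$ to a monic polynomial over
$\pi_0R$. Its discriminant is invertible on one of these factors. It therefore defines a
finite \'etale $R$-algebra $R'$ with $R'\otimes_R\bbF_q\simeq\bbF_{q^2}$. The motive $U(R')$
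is dualizable, so $K(R')$ is a perfect $K(R)$-module by Lemma \ref{lem:formal}(ii).

Since $K$-theory commutes with finite products and filtered colimits, we have
$K(R')\otimes_{K(R)}K(R_{\mathfrak m})\simeq K(R'_{\mathfrak m})$. We claim that
$$K(R_{\mathfrak m})[1/p]\simeq K(\bbF_q)[1/p]\,,\qquad
K(R'_{\mathfrak m})[1/p]\simeq K(\bbF_{q^2})[1/p]\,.$$
Indeed, the maximal ideal of $\pi_0R_{\mathfrak m}$ is nil, so the $K$-groups agree in
degrees $\leq0$. The fiber of $BGL(R_{\mathfrak m})\to BGL(\bbF_q)$ is connected, its
fundamental group is a locally finite $p$-group, and its higher homotopy groups are
$p$-primary torsion. So it is $\bbZ[1/p]$-acyclic, and the plus constructions agree after
inverting $p$. The same argument applies to $R'_{\mathfrak m}$.

We conclude that the cofiber $Q$ of $K(\bbF_q)[1/p]\to K(\bbF_{q^2})[1/p]$ is a perfect
$K(\bbF_q)[1/p]$-module. By Quillen \cite{Qu}, we have $K_{2i}(\bbF_q)=0$ and
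$K_{2i-1}(\bbF_q)\simeq\bbZ/(q^i-1)$ for $i\geq1$. In particular $Q\otimes\bbQ=0$. Since $Q$ is
perfect, its identity is then killed by a nonzero integer. But $\pi_{2i-1}Q$ contains a
cyclic group of order at least $q^i+1$ for every $i\geq1$. This contradiction completes the
proof of Theorem \ref{thm:proper}.

\begin{lemma}\label{lem:dim}
Let $L=k[\beta^{\pm1}]$, with $k$ a field of characteristic zero. The map of commutative
rings $K(L)\to\THH(L)\to L$ factors through $\pi_0K(L)=\bbZ$.
\end{lemma}
\begin{proof}
The map factors through $\HC^-(L/k)$. By the multiplicative Hochschild--Kostant--Rosenberg
theorem \cite{TV,BZN}, this ring is modelled by the commutative dg algebra
$(L\oplus L\,d\beta)[[u]]$ with differential $ud$, where $|d\beta|=3$ and $|u|=-2$. The map
to $L$ kills $u$ and $d\beta$.

Consider the dg subalgebra $N:=L\oplus L\,u\,d\beta\oplus L\,d\beta$. It has a complement, the
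product of the complexes $Lu^a\to Lu^{a+1}d\beta$ with $a\geq1$. The homology of this
complement lies in degrees $\leq-2$. Hence $\tau_{\geq0}N\simeq\tau_{\geq0}\HC^-(L/k)$.

The summand $L\,d\beta$ is a dg ideal of $N$, and $N\to L$ factors through the quotient
$D=(L\to L\,u\,d\beta)$. The homology of $D$ is $k$ in degrees $0$ and $-1$, and zero
otherwise. So $\tau_{\geq0}D\simeq k$. Since $K(L)$ is connective by Lemma
\ref{lem:periodic}(i), the map $K(L)\to L$ factors through the discrete ring $k$. It
therefore factors through $\pi_0K(L)$.
\end{proof}

\begin{lemma}\label{lem:Borel}
Let $k$ be a field of characteristic zero and $P$ a perfect $K(k)_\bbQ$-module. Let
$e\in\pi_nP$ be a class with nonzero image in $P\otimes_{K(k)_\bbQ}\bbQ$. Then $b\cdot e\neq0$
for some $b\in K_m(\bbS)_\bbQ$ with $m$ odd.
\end{lemma}
\begin{proof}
Choose $N$ such that $W:=\pi_\ast(P\otimes_{K(k)_\bbQ}\bbQ)$ is concentrated in degrees
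$[-N,N]$. Choose $m>2N$ of the form $4i+1$ with $i\geq1$. By Borel's theorem \cite{Bo}, there
is a nonzero class $b\in K_m(\bbS)_\bbQ\simeq K_m(\bbQ)_\bbQ$. Suppose that $b\cdot e=0$.

The field $k$ is the filtered union of its smooth finitely generated $\bbQ$-subalgebras
$\Lambda$. The module $P$, the class $e$ and the relation $b\cdot e=0$ descend to
$K(\Lambda)_\bbQ$ for some $\Lambda$. Specialize them at a closed point of $\Lambda$. This
changes neither $W$ nor the image $w\in W$ of $e$, because both are computed from the rank
map $K(\Lambda)_\bbQ\to\bbQ$. So we may assume that $k$ is a number field. By transfer, $b$
remains nonzero in $V:=K_m(k)_\bbQ$.

By Borel's theorem again, $K(k)_\bbQ$ has no homotopy in positive even degrees. In a strictly
unital minimal $A_\infty$-model, an operation of arity $r\geq2$ has degree $r-2$. It sends
classes of odd degree to a class of positive even degree, that is, to zero. Hence, as an
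$\mathbb{E}_1$-ring, $K(k)_\bbQ$ is a trivial square-zero extension of $\bbQ$. In particular
there is a ring map $K(k)_\bbQ\to E:=\bbQ\oplus\Sigma^mV$ which is the identity on $\pi_m$.

The $E$-module $P\otimes_{K(k)_\bbQ}E$ has a minimal cell structure whose cells form a basis
of $W$. Since $m>2N$, all attaching maps vanish, and this module is $W\otimes_\bbQ E$. The
image of $b\cdot e$ in it is $\pm\,w\otimes b\neq0$, a contradiction.
\end{proof}

\end{document}
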